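\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}

\def\EE{\mathbb E}
\def\RR{\mathbb R}
\def\cG{\mathcal G}
\def\eps{\varepsilon}
\newcommand{\qed}{\hfill$\square$\bigskip}
\newcommand{\raf}[1]{(\ref{#1})}
\newcommand{\proof}{\noindent {\bf Proof}~~}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Max}{\textsc{White}}
\newcommand{\Min}{\textsc{Black}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{Near-Optimal Play with Few Memory States in Stochastic Games with a Finite Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two-person zero-sum stochastic games with $n$ positions and
non-negative local rewards, played for a given number $T$ of rounds. Moves may
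be simultaneous, so that BWR-games and Markov decision processes are special
cases. Backward induction yields optimal strategies with $T$ memory states, and
a deterministic counter may need exponentially many states even for
approximately optimal play. We show that each player can guarantee the value
within a factor $1\pm\eps$ using $O(n^2(n+\log\frac1\eps)/\eps^2)$ randomly
updated memory states, whatever the horizon, the rewards and the transition
probabilities. The dependence on $\eps$ is optimal, including the logarithm.
The proof rests on a sharp growth inequality: in every such game, the $T$-round
value divided by $\binom Tn$ is non-increasing in $T$.
\end{abstract}

\section{Introduction}\label{intro}

\subsection{Basic concepts}

A {\em stochastic game} $\cG$ has a set $V$ of $n$ {\em positions} and two
players, the maximizer \Max\ and the minimizer \Min. In position $v$ they
simultaneously choose actions $a\in A(v)$ and $b\in B(v)$ from finite sets.
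Then \Min\ pays the {\em local reward} $r(v,a,b)\ge0$, and the play moves to $u$
with probability $p(u\mid v,a,b)$. These probabilities may add up to less than
$1$; with the remaining probability the play ends. If in every position at most
one player has a choice, we obtain the games with perfect information, or
{\em BWR-games} \cite{Gil57,GKK88}. If \Min\ never has a choice, we obtain a
{\em Markov decision process} (MDP).

In the game with {\em horizon} $T$ the payoff is the expected sum of the rewards
of the first $T$ rounds. Its value from the initial position $v$ is denoted by
$f_T(v)$. Thus $f_T/T$ is the mean payoff over $T$ rounds. The probability of
reaching a target within $T$ rounds is also of this form: let $r(v,a,b)$ be the
probability of entering the target, and end the play there.

A {\em strategy with $k$ memory states} works as follows. In each round the
player first replaces the memory state by a random one. Its distribution may
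depend on the old memory state and on the position and actions of the previous
round. The player then uses a mixed action that depends only on the new memory
state and the current position. There is no access to the number of the round.
A strategy with one memory state is {\em stationary}. A strategy of \Max\ is
{\em $\eps$-optimal} for horizon $T$ if it guarantees at least $(1-\eps)f_T(v)$
from every position $v$ against all strategies of \Min. For \Min\ the
requirement is a payoff of at most $(1+\eps)f_T(v)$.

\medskip

Most of the work on these games concerns the limit $T\to\infty$. For BWR-games,
pure stationary strategies are then optimal \cite{Gil57,LL69}. Boros,
Elbassioni, Gurvich and Makino \cite{BEGM15} found them in pseudo-polynomial
time when the number of random positions is fixed. A polynomial algorithm for
all BWR-games was given recently in \cite{OAI26}, and a strongly polynomial one
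for a fixed number of random positions in \cite{LXF26}. With simultaneous moves
the limit value exists \cite{MN81} and can be approximated in polynomial time
\cite{ACIT26}. Playing well for all large horizons at once may, however, require
unbounded memory \cite{BF68}; see \cite{HIN25} for upper bounds.

The limit may say little about a given horizon. Already with one random
position, the time scale on which it becomes relevant can be exponential in $n$
\cite{BEGM13}. The game with a given horizon is also harder. For MDPs with $T$
written in binary, finding an optimal first move is EXPTIME-complete
\cite{BKNPS19}. Backward induction gives optimal strategies that count all $T$
rounds. Chatterjee and Ibsen-Jensen \cite{CI12} studied how much of this memory
can be saved. For reachability in simple stochastic games, whose random moves
are fair coin tosses, they showed that a deterministic counter needs
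$\Theta(n+\log\log\frac1\eps)$ bits to achieve additive error $\eps$. This is a
number of states exponential in $n$.

\subsection{Main result}

We show that random updates reduce the number of states to a polynomial, in
every stochastic game and even for relative error.

\begin{theorem}\label{t-main}
For every stochastic game with $n$ positions and non-negative rewards, every
horizon $T$ and every $\eps\in(0,1]$, each player has an $\eps$-optimal strategy
with
\[
O\Bigl(\frac{n^2\,(n+\log(1/\eps))}{\eps^2}\Bigr)
\]
memory states. The memory evolves independently of the play and may be shown to
the opponent. In a BWR-game all actions can be taken pure.
\end{theorem}

The bound does not involve $T$, the numbers of actions, the rewards or the
transition probabilities. Rewards of both signs are covered in the usual
additive sense. If the play never ends and $|r|\le R$, then adding $R$ to all
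rewards gives strategies that lose at most $2\eps R$ in mean payoff.

For fixed $n$ the bound is optimal up to a constant factor.

\begin{theorem}\label{t-lower}
For all $T\ge3$ and $0<\eps\le10^{-4}$ there is an MDP with one position in
which every $\eps$-optimal strategy for horizon $T$ has at least
\[
\min\bigl\{T/4,\ 10^{-9}\,\eps^{-2}\ln(1/\eps)\bigr\}
\]
memory states.
\end{theorem}

A player who knows the time only approximately can do well only if the value
does not depend too sharply on the time. This is the content of the next
theorem.

\begin{theorem}\label{t-growth}
In every stochastic game with $n$ positions and non-negative rewards, for all
$t\ge1$ and $v\in V$,
\begin{equation}\label{growth}
t\,\bigl(f_t(v)-f_{t-1}(v)\bigr)\ \le\ \sum_{u\in V}\min\{f_t(v),f_t(u)\}.
\end{equation}
In particular, $f_t(v)/\binom tn$ is non-increasing for $t\ge n$. The factor
$\binom tn$ is best possible, already for Markov chains.
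\end{theorem}

Related inequalities are known without players. Norris, Peres and Zhai
\cite{NPZ17} proved that a Markov chain with $n$ states first hits a given state
at time $t$ with probability at most $n/t$. In continuous time, Yao \cite{Yao02}
proved a conjecture of O'Cinneide that the density of such a hitting time,
divided by $t^{n-1}$, is non-increasing. Li, Wang and Yang \cite{LWY21} showed
that doubling the horizon increases the expected number of visits to a state by
a factor of at most $n^{O(n)}$. They used this to compare stationary and
time-dependent strategies in MDPs; see also \cite{ZJD22}.
Theorem~\ref{t-growth} allows two players with time-dependent strategies, and
its doubling factor tends to the optimal $2^n$ as $t\to\infty$.

We do not settle the main algorithmic question that remains for BWR-games,
namely whether they have a strongly polynomial algorithm. Nor do we determine
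the best dependence on $n$ in Theorem~\ref{t-main}.

\subsection{Main ideas of the proof}

The growth inequality is proved by induction on $t$. We write the induction
hypothesis as $f_{t-1}\ge\varphi\circ f_t$, for a convex function $\varphi$
whose breakpoints are the values $f_t(u)$. By Jensen's inequality this relation
survives one more round of the game. Convex transformations of the values were
used in \cite{AC26,ACIT26} to construct strict bounds on discounted values. The
new point here is a function that moves with the horizon.

For Theorem~\ref{t-main}, the memory state serves as a noisy countdown. It
decreases at random times, and between these times the player follows an optimal
stationary strategy of an auxiliary discounted game. Replacing a deadline by a
sum of memoryless periods is known in finance as maturity randomization
\cite{Car98,BET05}. It corresponds to the resolvent approximation of Crandall
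and Liggett \cite{CL71}, which was applied to stochastic games in \cite{Vig10}.
The standard error estimate is proportional to $T$ times the largest reward, and
this can exceed the value by an arbitrary factor. We obtain a relative estimate
in three steps.
\begin{enumerate}
\item We start the auxiliary games from a vector $x_0$ that one round of play
multiplies by exactly $1+\alpha$. All later vectors then grow at a relative rate
of at most $\alpha$.
\item This lets us bound the effect of the noise by multiples of these same
vectors, with coefficients that decay exponentially.
\item Theorem~\ref{t-growth} shows that $x_0$ can really be collected in a short
final period, and that the safety margins in time cost only a factor
$1+O(\eps)$.
\end{enumerate}

For Theorem~\ref{t-lower} we take a game in which the player should stop just
before the deadline. After erasing the loops from the sequence of memory states,
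the stopping time becomes a compound Poisson variable. With few states its jumps
must be long, and so it overshoots the deadline too often. The corresponding
bound on the variance of such a time is due to Aldous and Shepp \cite{AS87}; we
need a bound on its tail.

\section{Preliminaries}\label{s-pre}

\subsection{The Shapley operator}

Inequalities between vectors are meant componentwise. For $x\in\RR^V_+$, the
{\em local game} at $v$ is the matrix game with entries
$r(v,a,b)+\sum_up(u\mid v,a,b)x(u)$. Let $F(x)(v)$ be its value. It is standard
that $f_0=0$ and $f_{t+1}=F(f_t)$ \cite{Sha53}. The operator $F$ is monotone and
non-expansive in the maximum norm. Since $F(0)\ge0$, we have $f_t\le f_{t+1}$.

\begin{lemma}\label{l-jensen}
Let $\varphi:\RR_+\to\RR_+$ be convex and $1$-Lipschitz, with $\varphi(0)=0$.
Then $F(\varphi\circ x)\ge\varphi\circ F(x)$ for all $x\in\RR_+^V$.
\end{lemma}
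\proof
Note that $\varphi$ is non-decreasing. Fix $v$, an optimal mixed action of \Max\
in the local game for $x$, and any action of \Min. Let $\rho$ be the resulting
reward. Let $X=x(u)$ if the play moves to $u$, and $X=0$ if it ends. Then
$\EE[\rho+X]\ge F(x)(v)$. As $\rho\ge0$, the Lipschitz condition and Jensen's
inequality give
\[
\EE[\rho+\varphi(X)]\ \ge\ \EE[\varphi(\rho+X)]\ \ge\
\varphi(\EE[\rho+X])\ \ge\ \varphi(F(x)(v)).
\]
So the same mixed action guarantees $\varphi(F(x)(v))$ in the local game for
$\varphi\circ x$.
\qed

Taking $\varphi$ linear, we obtain
\begin{equation}\label{homog}
F(cx)\ge cF(x)\ \text{ for }0\le c\le1,\qquad
F(cx)\le cF(x)\ \text{ for }c\ge1 .
\end{equation}

We also use the following comparison principle. Let $\Phi$ be a monotone
contraction of $\RR^V_+$ with fixed point $x$. Then
\begin{equation}\label{compare}
\Phi(w)\le w\ \Longrightarrow\ x\le w,\qquad
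\Phi(w)\ge w\ \Longrightarrow\ x\ge w .
\end{equation}
Indeed, in either case the iterates $\Phi^m(w)$ converge monotonically to $x$.

\subsection{Fixing a stationary strategy}

We call a stationary strategy {\em optimal at $x$} if in every position it uses
an optimal mixed action of the local game for $x$. In a BWR-game such a strategy
can be taken pure.

Fixing a stationary strategy of one player gives another stochastic game on $V$
with non-negative rewards, in which that player has a single action. Hence all
statements about $F$, including Theorem~\ref{t-growth}, apply to its operator.
If the strategy is optimal at $x$, then this operator agrees with $F$ at $x$.

\section{Growth of the values}\label{s-growth}

\subsection{Proof of the growth inequality}

\noindent{\bf Proof of Theorem~\ref{t-growth}.}~
For $t=1$, inequality \raf{growth} holds because $f_0=0$ and the term $u=v$ on
the right equals $f_1(v)$. Suppose that it holds for $t$, and put
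\[
\psi(z)=\sum_{u\in V}\min\{z,f_t(u)\},\qquad
\varphi(z)=\max\Bigl\{0,\ z-\frac{\psi(z)}t\Bigr\}.
\]
The function $\psi$ is concave and non-decreasing, with $\psi(0)=0$. So
$\varphi$ is convex, vanishes at $0$, and has all its slopes in $[0,1]$. The
induction hypothesis and $f_{t-1}\ge0$ say that $f_{t-1}\ge\varphi\circ f_t$. By
monotonicity and Lemma~\ref{l-jensen},
\[
f_t=F(f_{t-1})\ \ge\ F(\varphi\circ f_t)\ \ge\ \varphi\circ f_{t+1}.
\]
For $d=f_{t+1}(v)-f_t(v)\ge0$ this gives
\[
t\,d\ \le\ \psi(f_{t+1}(v))\ =\ f_t(v)+\sum_{u\ne v}\min\{f_{t+1}(v),f_t(u)\}.
\]
Adding $d$ to both sides and using $f_t(u)\le f_{t+1}(u)$, we obtain
\raf{growth} for $t+1$.

The right side of \raf{growth} is at most $nf_t(v)$. Hence
\begin{equation}\label{ratio}
(t-n)\,f_t\ \le\ t\,f_{t-1}.
\end{equation}
Since $\binom tn/\binom{t-1}n=t/(t-n)$ for $t>n$, the sequence
$f_t(v)/\binom tn$ is non-increasing.

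To see that this is sharp, consider a Markov chain on the positions
$1,\dots,n$. Position $1$ has a loop with reward $1$. From a position $m>1$ the
play moves to $m-1$ with probability $p$ and stays at $m$ otherwise, with reward
$0$. Then $f_t(1)=t$ and $f_{t+1}(m)=(1-p)f_t(m)+pf_t(m-1)$. By induction and
Pascal's rule, $p^{1-m}f_t(m)\to\binom tm$ as $p\to0$. So the ratio
$f_{t'}(n)/f_t(n)$ tends to $\binom{t'}n/\binom tn$ for all $t'\ge t\ge n$.
\qed

We shall use the theorem in the form
\begin{equation}\label{shift}
f_{t'}\ \le\ \Bigl(1+\frac{t'-t}{t-n}\Bigr)^{n}f_t\qquad\text{for }t'\ge t>n .
\end{equation}

\subsection{Stationary strategies}

For $\alpha>0$ the map $F/(1+\alpha)$ is a monotone contraction. Its fixed point
is the value of a discounted game. The next lemma says what the corresponding
strategies achieve without discounting.

\begin{lemma}\label{l-stat}
Let $\alpha>0$ and let $x\in\RR_+^V$ satisfy $F(x)=(1+\alpha)x$. Let $\sigma$
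and $\tau$ be stationary strategies of \Max\ and \Min\ that are optimal at $x$.
\begin{itemize}
\item[(i)] For every horizon $s\ge\max\{2n,2n/\alpha\}$, strategy $\sigma$
guarantees at least $x$.
\item[(ii)] For every horizon $t$, strategy $\tau$ concedes at most
$(1+\alpha)^tx$.
\end{itemize}
\end{lemma}
\proof
(i) Let $G$ be the operator obtained by fixing $\sigma$. The guarantee of
$\sigma$ for horizon $s$ is $g=G^s(0)$. Applying \raf{ratio} to $G$, we get
\[
G(g)\ \le\ \Bigl(1+\frac n{s+1-n}\Bigr)g\ \le\ \Bigl(1+\frac{2n}s\Bigr)g\ \le\
(1+\alpha)g .
\]
Since $x$ is the fixed point of $G/(1+\alpha)$, \raf{compare} yields $x\le g$.

(ii) Let $H$ be the operator obtained by fixing $\tau$. By \raf{homog},
$H((1+\alpha)^tx)\le(1+\alpha)^{t+1}x$. As $0\le x$, induction gives
$H^t(0)\le(1+\alpha)^tx$.
\qed

\begin{corollary}\label{c-stat}
For $T\ge2n$, \Max\ has a stationary strategy that guarantees at least
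$e^{-2n}f_T$, and \Min\ has one that concedes at most $e^{2n}f_T$.
\end{corollary}
\proof
Take $\alpha=2n/T$. By Lemma~\ref{l-stat}, $\sigma$ guarantees $x$ and $\tau$
concedes at most $e^{2n}x$. Hence $x\le f_T\le e^{2n}x$, and both claims follow.
\qed

\section{Strategies with few memory states}\label{s-upper}

\subsection{Description of the countdown strategies}

Given $\eps\in(0,1]$ and $T$, let
\begin{equation}\label{param}
q=\Bigl\lceil\frac{20n}\eps\Bigr\rceil+4,\quad
K=n+\Bigl\lceil\ln\frac8\eps\Bigr\rceil,\quad
B=20q,\quad N=2KB,\quad s=\Bigl\lfloor\frac Tq\Bigr\rfloor .
\end{equation}
If $s<N$, then $T<qN=O(q^2K)$. In this case the optimal strategies from backward
induction, which store the number of remaining rounds, already satisfy
Theorem~\ref{t-main}. From now on we assume $s\ge N$, and put
\begin{equation}\label{rates}
\alpha=\frac{2K}s,\qquad\gamma=1+\alpha,\qquad\beta=B\alpha,\qquad
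\lambda=\frac\beta{1+\beta}.
\end{equation}
Note that $\alpha\le1/B$, that $qs\le T\le(q+1)s$, and that
$s\ge\max\{2n,2n/\alpha\}$.

We define vectors $x_0,x_1,\ldots\in\RR_+^V$ by
\begin{equation}\label{xj}
F(x_0)=\gamma x_0,\qquad
x_j=\lambda x_{j-1}+(1-\lambda)F(x_j)\quad\text{for }j\ge1 .
\end{equation}
Each $x_j$ is the unique fixed point of a monotone contraction, and is found by
solving one discounted game on $V$. Let $\sigma_j$ and $\tau_j$ be stationary
strategies of \Max\ and \Min\ that are optimal at $x_j$. The strategy of \Max\
is given in Algorithm~\ref{algo}. The strategy of \Min\ is the same, with
$\tau_j$ in place of $\sigma_j$.

\begin{algorithm}[htb]
\caption{COUNTDOWN$(k)$}\label{algo}
\begin{algorithmic}[1]
\REQUIRE Stationary strategies $\sigma_0,\dots,\sigma_k$ and the probability
$\lambda$
\STATE $j:=k$
\FOR{each round}
\WHILE{$j>0$ and a fresh coin with bias $\lambda$ shows heads}
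\STATE $j:=j-1$
\ENDWHILE
\STATE play according to $\sigma_j$ in the current position
\ENDFOR
\end{algorithmic}
\end{algorithm}

This is a strategy with $k+1$ memory states. On average $1/\beta=s/N$ rounds are
played in each state $j\ge1$, so $N$ states represent $s$ rounds.

\begin{lemma}\label{l-step}
For all $j\ge1$ we have $(1-1/B)\,x_j\le x_{j-1}\le x_j$.
\end{lemma}
\proof
We show by induction that, in addition, $x_j\le F(x_j)\le\gamma x_j$. This holds
for $j=0$. Suppose that it holds for $w=x_{j-1}$. Let
$\Phi(z)=\lambda w+(1-\lambda)F(z)$ and $\theta=B/(B-1)=\beta/(\beta-\alpha)$.
Then $\Phi(w)\ge w$, and by \raf{homog},
\[
\Phi(\theta w)\ \le\ \frac{\beta+\theta\gamma}{1+\beta}\,w\ =\ \theta w .
\]
By \raf{compare}, $w\le x_j\le\theta w$, which is the assertion of the lemma.
Finally, \raf{xj} gives $F(x_j)-x_j=\beta(x_j-x_{j-1})$. This vector lies
between $0$ and $(\beta/B)x_j=\alpha x_j$.
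\qed

\subsection{Analysis of the guarantees}

Let $G_j$ and $H_j$ be the operators obtained by fixing $\sigma_j$ and $\tau_j$,
respectively, so that $G_j(x_j)=H_j(x_j)=F(x_j)$. Let $W_{j,t}\in\RR^V_+$ be the
payoff that COUNTDOWN$(j)$ guarantees to \Max\ in $t$ rounds, when \Min\ sees the
memory state. Backward induction for \Min\ gives $W_{j,0}=0$,
$W_{0,t}=G_0(W_{0,t-1})$ and
\begin{equation}\label{recW}
W_{j,t}=\lambda W_{j-1,t}+(1-\lambda)\,G_j(W_{j,t-1})\qquad(j,t\ge1).
\end{equation}
The largest payoff $U_{j,t}$ that \Min\ concedes with COUNTDOWN$(j)$ satisfies
the same equations with $H_j$ in place of $G_j$. Both $W_{j,t}$ and $U_{j,t}$
are non-decreasing in $t$, and $W_{j,t}\le f_t\le U_{j,t}$.

\begin{lemma}\label{l-white}
Let $y=1+1/(B-3)$. Then $W_{j,t+s}\ge(1-y^j\gamma^{-t})\,x_j$ for all
$j,t\ge0$.
\end{lemma}
\proof
For $j=0$ this follows from Lemma~\ref{l-stat}(i). For $t=0$ the right side is
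non-positive. We proceed by induction on $j+t$, with $j,t\ge1$.

If $w\ge0$ and $w\ge cx_j$ for some $c\le1$, then $G_j(w)\ge cF(x_j)$. For
$c\ge0$ this follows from \raf{homog}, and for $c<0$ it is trivial. Hence
\raf{recW}, the induction hypothesis and \raf{xj} give
\begin{align*}
W_{j,t+s}&\ \ge\ \lambda(1-y^{j-1}\gamma^{-t})\,x_{j-1}
+(1-\lambda)(1-y^j\gamma^{-t+1})\,F(x_j)\\
&\ =\ x_j-y^j\gamma^{-t}
\bigl[\gamma x_j-\lambda(\gamma-y^{-1})\,x_{j-1}\bigr].
\end{align*}
It remains to show that the bracket is at most $x_j$. By Lemma~\ref{l-step} it
suffices that $\lambda(1-1/B)(\gamma-y^{-1})\ge\alpha$. Since
$\lambda(1-1/B)=(\beta-\alpha)/(1+\beta)$, this is equivalent to
\[
1-y^{-1}\ \ge\ \frac{\alpha\gamma}{\beta-\alpha}\ =\ \frac\gamma{B-1}.
\]
The left side equals $1/(B-2)$. As $\gamma\le1+1/B$, the right side is at most
$(B+1)/(B(B-1))\le1/(B-2)$.
\qed

\begin{lemma}\label{l-black}
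Let $z=1+1/(B+1)$. Then $U_{j,t}\le(1+\gamma^tz^{-j})\,x_j$ for all $j,t\ge0$.
\end{lemma}
\proof
For $j=0$ this follows from Lemma~\ref{l-stat}(ii), and for $t=0$ it is trivial.
For $j,t\ge1$, the induction hypothesis, \raf{homog} and \raf{xj} give
\begin{align*}
U_{j,t}&\ \le\ \lambda(1+\gamma^tz^{-j+1})\,x_{j-1}
+(1-\lambda)(1+\gamma^{t-1}z^{-j})\,F(x_j)\\
&\ =\ x_j+\gamma^tz^{-j}
\bigl[\gamma^{-1}x_j+\lambda(z-\gamma^{-1})\,x_{j-1}\bigr].
\end{align*}
Since $x_{j-1}\le x_j$, the bracket is at most $x_j$ provided that
$\lambda z+(1-\lambda)/\gamma\le1$. This condition is equivalent to
$z\le1+1/(B\gamma)$, which holds because $\gamma\le1+1/B$.
\qed

\begin{lemma}\label{l-sandwich}
Let $\eta=e^{-K}$. For $1\le i\le q+2$,
\[
W_{iN,(i+2)s}\ \ge\ (1-\eta)\,x_{iN}\qquad\text{and}\qquad
U_{iN,(i-1)s}\ \le\ (1+\eta)\,x_{iN}.
\]
\end{lemma}
\proof
We have $N=2KB$ and $s\alpha=2K$, as well as
\[
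\ln y\le\frac1{B-3},\qquad \ln z\ge\frac1{B+2},\qquad
\alpha\Bigl(1-\frac1{2B}\Bigr)\le\ln\gamma\le\alpha .
\]
Using $B=20q$ and $q\ge24$, we obtain
\begin{align*}
\ln\bigl(y^{iN}\gamma^{-(i+1)s}\bigr)
&\ \le\ 2K\Bigl(-1+\frac{3i}{B-3}+\frac{i+1}{2B}\Bigr)\ \le\ -K,\\
\ln\bigl(\gamma^{(i-1)s}z^{-iN}\bigr)
&\ \le\ 2K\Bigl(-1+\frac{2i}{B+2}\Bigr)\ \le\ -K .
\end{align*}
Now apply Lemma~\ref{l-white} with $t=(i+1)s$ and Lemma~\ref{l-black} with
$t=(i-1)s$.
\qed

\noindent{\bf Proof of Theorem~\ref{t-main}.}~
\Max\ plays COUNTDOWN$((q-2)N)$ and \Min\ plays COUNTDOWN$((q+2)N)$. Each of
them uses at most $(q+2)N+1=O(q^2K)$ memory states, as required.

Recall that $qs\le T\le(q+1)s$. Both parts of Lemma~\ref{l-sandwich} with
$i=q-2$, together with $f_t\le U_{j,t}$, give
\[
W_{(q-2)N,T}\ \ge\ (1-\eta)\,x_{(q-2)N}\ \ge\
\frac{1-\eta}{1+\eta}\,f_{(q-3)s}.
\]
Both parts with $i=q+2$, together with $W_{j,t}\le f_t$, give
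\[
U_{(q+2)N,T}\ \le\ (1+\eta)\,x_{(q+2)N}\ \le\
\frac{1+\eta}{1-\eta}\,f_{(q+4)s}.
\]
Since $s\ge n$ and $4/(q-4)\le\eps/(5n)$, inequality \raf{shift} yields
\[
f_T\le e^{\eps/5}f_{(q-3)s}\qquad\text{and}\qquad
f_{(q+4)s}\le e^{\eps/5}f_T .
\]
Moreover $\eta\le\eps/8$, so that $(1+\eta)/(1-\eta)\le e^{3\eps/8}$. Thus \Max\
guarantees at least $e^{-0.6\eps}f_T\ge(1-\eps)f_T$, and \Min\ concedes at most
$e^{0.6\eps}f_T\le(1+\eps)f_T$.
\qed

\section{Lower bounds}\label{s-lower}

Consider the MDP with a single position and two actions. The action {\em wait}
gives reward $1$, and the play continues. The action {\em stop} gives reward
$T$, and the play ends. The value for horizon $T$ is $2T-1$, attained by
stopping in the last round. Let a strategy run without a time limit, and let
$\xi\in\{1,2,\dots,\infty\}$ be the round in which it stops. Its loss against
the value is
\begin{equation}\label{loss}
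\EE\bigl[\max\{T-\xi,0\}\bigr]+(T-1)\Pr[\xi>T].
\end{equation}

\subsection{Random updates}

For a strategy with $k$ memory states, let $X_t$ be the state used in round $t$.
On the event $\xi<\infty$, the sequence $X_1,\dots,X_\xi$ is a finite walk. Its
{\em loop erasure} is the sequence of distinct states $g_1,\dots,g_\ell$ defined
as follows. We put $g_1=X_1$. If the last visit to $g_m$ is not the end of the
walk, then $g_{m+1}$ is the state that follows this visit. The next lemma is a
form of the standard loop decomposition; see \cite[Chapter~9]{LL10}.

\begin{lemma}\label{l-loop}
Conditioned on $\xi<\infty$ and on a loop erasure $g_1,\dots,g_\ell$ of positive
probability, $\xi$ is distributed as $\ell+\sum_{m\ge1}mY_m$. Here the $Y_m$ are
independent Poisson variables whose means satisfy $0\le\nu_m\le k/m$.
\end{lemma}
\proof
Keep only the memory states from which the strategy stops with positive
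probability at some time. Let $Q(g,g')$ be the probability that in state $g$ it
waits and then passes to $g'$. The matrix $Q$ is substochastic and has spectral
radius less than $1$. Let $Q_i$ be obtained from $Q_0=Q$ by deleting the rows
and columns of $g_1,\dots,g_i$.

A walk with the given loop erasure splits uniquely into a closed walk at $g_1$,
the step to $g_2$, a closed walk at $g_2$ that avoids $g_1$, and so on. By
Cramer's rule, the closed walks at $g_i$ that avoid $g_1,\dots,g_{i-1}$, counted
by weight and length, have the generating function
$\det(I-\zeta Q_i)/\det(I-\zeta Q_{i-1})$. So the conditional generating
function of $\xi-\ell$ is proportional to
\[
\frac{\det(I-\zeta Q_\ell)}{\det(I-\zeta Q)}
=\exp\Bigl(\sum_{m\ge1}\nu_m\zeta^m\Bigr),\qquad
\nu_m=\frac{\tr Q^m-\tr Q_\ell^m}m .
\]
This is the stated distribution, and $0\le\tr Q_\ell^m\le\tr Q^m\le k$.
\qed

\noindent{\bf Proof of Theorem~\ref{t-lower}.}~
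Consider an $\eps$-optimal strategy with $k\le T/4$ memory states, and put
$D=200\eps T\le T/50$. The loss \raf{loss} is at most $2\eps T$. Hence
$\Pr[\xi<T-D]\le1/100$ and $\Pr[\xi>T]\le3\eps$. By Markov's inequality there is
a loop erasure $g_1,\dots,g_\ell$ such that, conditioned on it and on
$\xi<\infty$,
\begin{equation}\label{window}
\Pr[T-D\le\xi\le T]\ge0.95\qquad\text{and}\qquad\Pr[\xi>T]\le10\eps .
\end{equation}
From now on all probabilities are conditioned in this way, and we use the
representation of Lemma~\ref{l-loop}.

We first bound the sizes of the jumps. For $0\le\omega\le1/D$, the first part of
\raf{window} gives
\[
\exp\Bigl(-\sum_m\nu_m(1-\cos\omega m)\Bigr)
=\bigl|\EE\,e^{\mathrm i\omega\xi}\bigr|
\ \ge\ 0.95\cos\tfrac12-0.05\ >\ e^{-1/4}.
\]
We take logarithms, average over $\omega\in[0,1/D]$, and use the inequality
$1-\frac{\sin w}w\ge\frac18\min\{w,2\}^2$ for $w>0$. This yields
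\begin{equation}\label{jumps}
\sum_{m>2D}\nu_m\le\frac12\qquad\text{and}\qquad
\sum_{m\le2D}m^2\nu_m\le2D^2 .
\end{equation}

Let $S=\sum_{m\le2D}mY_m$ and $A=\EE S$. By \raf{jumps}, with probability at
least $e^{-1/2}$ we have $Y_m=0$ for all $m>2D$. Independently, by Chebyshev's
inequality, $|S-A|\le2D$ with probability at least $1/2$. Both events occur with
probability more than $0.3$, and so their intersection meets the event
$T-D\le\xi\le T$. Therefore
\[
T-3D\ \le\ \ell+A\ \le\ T+2D .
\]
As $\ell\le k\le T/4$, it follows that $T/2\le A\le2T$.

Since $m\nu_m\le k$, the jumps of size at most $T/(4k)$ contribute at most $T/4$
to $A$. So the set $J=\{m:\ T/(4k)<m\le2D\}$ satisfies
\[
\sum_{m\in J}m\nu_m\ge\frac T4\qquad\text{and}\qquad
\sum_{m\in J}\nu_m\le\frac{4kA}T\le8k .
\]

Now let $\delta=28D/T=5600\,\eps\le1$. Let $\Pr'$ be the distribution obtained
by multiplying $\nu_m$ by $1+\delta$ for all $m\in J$. Under $\Pr'$, the
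variable $S$ has mean at least $A+7D$ and variance at most $4D^2$. Hence
$S>A+3D$ with probability at least $3/4$, and in that case $\xi\ge\ell+S>T$. The
likelihood ratio of $\Pr'$ to $\Pr$ has second moment
$\exp(\delta^2\sum_{m\in J}\nu_m)\le e^{8k\delta^2}$ under $\Pr$. By the
Cauchy--Schwarz inequality and \raf{window},
\[
\frac9{16}\ \le\ {\Pr}'[\xi>T]^2\ \le\ e^{8k\delta^2}\Pr[\xi>T]\ \le\
10\,\eps\,e^{8k\delta^2}.
\]
Thus $8k\delta^2\ge\ln(1/(18\eps))\ge\frac12\ln(1/\eps)$, which gives
$k\ge10^{-9}\eps^{-2}\ln(1/\eps)$.
\qed

\subsection{Deterministic updates}

The same example shows that the random updates in Theorem~\ref{t-main} cannot be
replaced by random actions.

\begin{proposition}\label{p-det}
Let $T$ be even. In the above MDP, a strategy with $k\le T/10$ deterministically
updated memory states is not $0.15$-optimal, even if its actions are mixed.
\end{proposition}
\proof
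As long as the player waits, the memory states form a fixed sequence. From round
$k$ on it is periodic, with some period $\pi\le k$. Let $\rho$ be the probability
of waiting through one period, and let $w=\Pr[\xi>T/2]$. With
$m=\lfloor(T/2-k)/\pi\rfloor$ we have $w\le\rho^m$. Since $T\ge10k$, the last
$T/2$ rounds are covered by $2m$ periods. Hence
$\Pr[\xi>T]\ge w\rho^{2m}\ge w^3$. The loss \raf{loss} is therefore at least
$\frac T2(1-w+w^3)>0.3\,T$, while the value is less than $2T$.
\qed

\begin{thebibliography}{BKNPS19}

\bibitem[AC26]{AC26}
A.~Asadi and K.~Chatterjee.
The computational complexity of concurrent stochastic games: exact value and
approximation. arXiv:2611.30447, 2026.

\bibitem[ACIT26]{ACIT26}
A.~Asadi, K.~Chatterjee, R.~Ibsen-Jensen, and P.~Totzke.
Approximating the values of concurrent stochastic games in polynomial time.
arXiv:2612.28612, 2026.

\bibitem[AS87]{AS87}
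D.~Aldous and L.~Shepp.
The least variable phase type distribution is Erlang.
{\em Stochastic Models}, 3, 1987.

\bibitem[BEGM13]{BEGM13}
E.~Boros, K.~Elbassioni, V.~Gurvich, and K.~Makino.
On discounted approximations of undiscounted stochastic games and Markov
decision processes with limited randomness.
{\em Operations Research Letters}, 41, 2013.

\bibitem[BEGM15]{BEGM15}
E.~Boros, K.~Elbassioni, V.~Gurvich, and K.~Makino.
A pseudo-polynomial algorithm for mean payoff stochastic games with perfect
information and few random positions. arXiv:1508.03431, 2015.

\bibitem[BET05]{BET05}
B.~Bouchard, N.~El Karoui, and N.~Touzi.
Maturity randomization for stochastic control problems.
{\em Annals of Applied Probability}, 15, 2005.

\bibitem[BF68]{BF68}
D.~Blackwell and T.~S. Ferguson.
The big match. {\em Annals of Mathematical Statistics}, 39, 1968.

\bibitem[BKNPS19]{BKNPS19}
N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, and M.~Shirmohammadi.
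On the complexity of value iteration. In {\em ICALP}, 2019.

\bibitem[Car98]{Car98}
P.~Carr.
Randomization and the American put. {\em Review of Financial Studies}, 11, 1998.

\bibitem[CI12]{CI12}
K.~Chatterjee and R.~Ibsen-Jensen.
Strategy complexity of finite-horizon Markov decision processes and simple
stochastic games. In {\em MEMICS}, 2012.

\bibitem[CL71]{CL71}
M.~G. Crandall and T.~M. Liggett.
Generation of semi-groups of nonlinear transformations on general Banach spaces.
{\em American Journal of Mathematics}, 93, 1971.

\bibitem[Gil57]{Gil57}
D.~Gillette.
Stochastic games with zero stop probabilities.
In {\em Contributions to the Theory of Games III}, 1957.

\bibitem[GKK88]{GKK88}
V.~Gurvich, A.~Karzanov, and L.~Khachiyan.
Cyclic games and an algorithm to find minimax cycle means in directed graphs.
{\em USSR Computational Mathematics and Mathematical Physics}, 28, 1988.

\bibitem[HIN25]{HIN25}
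K.~A. Hansen, R.~Ibsen-Jensen, and A.~Neyman.
Stochastic games with limited public memory. Preprint, 2025.

\bibitem[LL69]{LL69}
T.~M. Liggett and S.~A. Lippman.
Stochastic games with perfect information and time average payoff.
{\em SIAM Review}, 11, 1969.

\bibitem[LL10]{LL10}
G.~F. Lawler and V.~Limic.
{\em Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem[LWY21]{LWY21}
Y.~Li, R.~Wang, and L.~F. Yang.
Settling the horizon-dependence of sample complexity in reinforcement learning.
In {\em FOCS}, 2021.

\bibitem[LXF26]{LXF26}
T.~Lu, H.~Xiao, and Q.~Fang.
A polynomial algorithm for stochastic mean-payoff games with a fixed number of
random positions. arXiv:2611.35463, 2026.

\bibitem[MN81]{MN81}
J.-F. Mertens and A.~Neyman.
Stochastic games. {\em International Journal of Game Theory}, 10, 1981.

\bibitem[NPZ17]{NPZ17}
J.~Norris, Y.~Peres, and A.~Zhai.
Surprise probabilities in Markov chains.
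{\em Combinatorics, Probability and Computing}, 26, 2017.

\bibitem[Ope26]{OAI26}
OpenAI.
Strongly polynomial linear programming. Preprint, 24 November 2026.

\bibitem[Sha53]{Sha53}
L.~S. Shapley.
Stochastic games. {\em Proceedings of the National Academy of Sciences}, 39,
1953.

\bibitem[Vig10]{Vig10}
G.~Vigeral.
Evolution equations in discrete and continuous time for nonexpansive operators
in Banach spaces.
{\em ESAIM: Control, Optimisation and Calculus of Variations}, 16, 2010.

\bibitem[Yao02]{Yao02}
R.~Yao.
A proof of the steepest increase conjecture of a phase-type density.
{\em Stochastic Models}, 18, 2002.

\bibitem[ZJD22]{ZJD22}
Z.~Zhang, X.~Ji, and S.~S. Du.
Horizon-free reinforcement learning in polynomial time: the power of stationary
policies. In {\em COLT}, 2022.

\end{thebibliography}

\end{document}
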